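\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Sm}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\trho}{\tilde\rho}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\title{Ergodicity and Metastability for the Dean--Kawasaki Equation with Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

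\begin{abstract}
We consider the Dean--Kawasaki equation on the torus with square-root correlated noise and a mean-field interaction of arbitrary strength. The noiseless equation may then have many steady states, and the $L^1$-contraction behind the known ergodicity results is lost. We prove that non-degenerate noise of any intensity restores ergodicity: the invariant measure is unique, and laws converge to it exponentially fast, uniformly in the initial datum. For gradient interactions and vanishing noise, we show that the invariant measures satisfy a large deviation principle with the free energy as rate function, and that the mixing time obeys an Arrhenius law whose exponent is the critical depth of the free energy. No condition is imposed on the critical points. The proofs rest on a super-contraction in $H^{-1}$ for a controlled pair of solutions, with a weight that penalises vacuum, and on a flux balance in the wells of the free energy.
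\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the equation
\begin{equation}\label{DK}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\, b[\rho])-\nabla\cdot(\sqrt\rho\circ\dot\xi),\qquad b[\rho]=v+K*\rho,
\end{equation}
on the unit torus $\T$, $d\ge1$. The unknown is a probability density, and $v,K$ are bounded measurable vector fields. The Stratonovich noise $\dot\xi$ is white in time, and stationary and correlated in space.

Dean \cite{D96} and Kawasaki \cite{K98} proposed this equation, with space-time white noise, as a model of interacting Brownian particles. Without noise it is the McKean--Vlasov equation, which has phase transitions \cite{CP10,CGPS20}. For instance, if $v=0$ and $K=\alpha\nabla\cos(2\pi x_1)$ with $\alpha>2$, there is a continuum of steady states. Other interactions produce metastable states. One expects the noise to carry the density between these states, to select the thermodynamic equilibrium, and to do so on the Arrhenius time scale.

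The existing ergodic theory does not reach this regime. Fehrman, Gess and Gvalani \cite{FGG22} prove unique ergodicity on the torus for a regularised square root, in the absence of a nonlocal drift. Popat and Wu \cite{PW25} treat the true square root and obtain an exponential rate, for local fluxes and Dirichlet boundary conditions. In both works the noiseless equation is already globally stable, and the proofs use that two solutions with the same noise contract in $L^1$. We prove the three expected statements for \eqref{DK}, where ergodicity has to be created by the noise.

\subsection{Main results}
Let $X$ be the set of probability densities in $L^2(\T)$, and let $(P_t)$ be the Markov semigroup of \eqref{DK} on $X$, constructed in Section \ref{sec:setup}. For an invariant probability measure $\mu$ put
\[
\mathcal M(t)=\sup_{y\in X}\ \sup_{\|\varphi\|_{\mathrm{Lip}(L^2)}\le1}\Big|P_t\varphi(y)-\int_X\varphi\,d\mu\Big| .
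\]
This is the worst-case $1$-Wasserstein distance to $\mu$ in $L^2$, and it dominates the one in $L^1$.

\begin{theorem}[Exponential ergodicity]\label{thm:A}
Let $v,K\in L^\infty(\T;\mathbb R^d)$, and let the noise satisfy Assumption \ref{asm:nd}. Then $(P_t)$ has a unique invariant probability measure $\mu$ on $X$, and there are $C,c>0$ such that
\[
\mathcal M(t)\le Ce^{-ct}\qquad\text{for all }t\ge1 .
\]
\end{theorem}

Assumption \ref{asm:nd} holds if all Fourier modes are forced, at any intensity. It also holds for weak noise that forces a finite set of modes determined by $d$ and the size of $v,K$.

For the other two results let $v=-\nabla V$ and $K=-\nabla W$, with $V,W$ smooth and $W$ even. The free energy is
\[
\F(\rho)=\int\rho\log\rho+\int V\rho+\frac12\int\rho\,W*\rho .
\]
We add a constant to $V$ so that $\min\F=0$. Let $\Sm$ be the set of smooth, strictly positive densities, with the $C^1$ topology. For $y,z\in\Sm$, let $\Phi(y,z)$ be the infimum of $\max\F$ over continuous paths from $y$ to $z$ in $\Sm$. The \emph{critical depth} is
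\[
E_*=\sup_{y,z\in\Sm}\big(\Phi(y,z)-\F(y)-\F(z)\big)\ge0.
\]
It is finite, by convexity of the entropy along segments. It is positive exactly when some set $\Sm\cap\{\F<f\}$ is disconnected. We let the noise approach $\sqrt{2\e}$ times space-time white noise as in Assumption \ref{asm:small}, and write $\mu^\e$ and $\mathcal M^\e$ for the objects of Theorem \ref{thm:A}. An example is the spectral cutoff at frequency $N_\e\to\infty$ with $\e N_\e^{d+2}\to0$.

\begin{theorem}[Large deviations of the invariant measure]\label{thm:B}
Under Assumption \ref{asm:small}, for every Borel set $A\subset X$ and every $O\subset X$ that is open in the $L^1$ topology,
\[
\limsup_{\e\to0}\e\log\mu^\e(A)\le-\inf_A\F,\qquad \liminf_{\e\to0}\e\log\mu^\e(O)\ge-\inf_O\F .
\]
\end{theorem}

Thus, among all steady states of the McKean--Vlasov equation, the noise selects the global minimisers of $\F$.

\begin{theorem}[Arrhenius law]\label{thm:C}
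Let Assumption \ref{asm:small} hold.
\begin{enumerate}
\item[(i)] If $\tau>E_*$, then $\mathcal M^\e(t)\le C\exp(-te^{-\tau/\e})$ for all small $\e$ and all $t\ge1$, with $C$ independent of $\e$.
\item[(ii)] If $0<\tau<E_*$, then $\liminf_{\e\to0}\mathcal M^\e(e^{\tau/\e})>0$.
\end{enumerate}
\end{theorem}

The mixing time is therefore $e^{(E_*+o(1))/\e}$. Critical points may be degenerate and may form continua, as they do when $V=0$. Our results are confined to the torus, to linear diffusion and to spatially stationary noise, and we do not identify the subexponential prefactor.

\subsection{Key ideas and technical comments}
\ 

{\bf The super-contraction property.} We compare two solutions in $H^{-1}$. In this norm the Stratonovich correction absorbs the quadratic variation of the square-root noise, and the interaction destabilises only low frequencies. We stabilise these by shifting the noise of the second solution. The difficulty is that the shift is multiplied by the square root of the density, so it has no effect on vacuum. Lemma \ref{lem:coercive} shows that it is nevertheless coercive, with a loss that depends only on the first, uncontrolled solution. Nothing needs to be known about the controlled one.

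{\bf Construction of the weight function.} As in \cite{PW25}, a weight turns this into a strict contraction. The weight there is a function of position, and has no analogue on the torus. Ours is a function on the state space. It is built from an $H^{-1}$ estimate in which the logarithmic correction term, discarded in \cite{PW25}, controls the vacuum. For weak noise we use a logarithmic entropy instead, which gives constants independent of the intensity.

{\bf Small noise.} With correlated noise, no formula for $\mu^\e$ and no reversibility are available. We study the local rate function $J$ of discounted occupation measures. Steering along reversed gradient lines bounds $J-\F$ from above, and a flux balance in each well bounds it from below. An induction over the critical values then shows that $J-\F$, truncated at a level set by the discount rate, is constant in each well. This gives Theorem \ref{thm:B}. Applied to two independent copies, it gives a common time at which two solutions are near the same minimiser. There they can be coupled at subexponential cost.

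\subsection{Comments on the literature}
\ 

{\bf The Dean--Kawasaki equation.} Well-posedness with correlated noise is due to Fehrman and Gess \cite{FG24}, and with interactions to Wang, Wu and Zhang \cite{WWZ22}. Large deviations on finite time intervals are proved in \cite{FG23} and, with interactions, in \cite{WZ22}. The observation that an $H^{-1}$ estimate makes $\log\rho$ integrable is due to Fehrman \cite{F25}. Monotonicity in $H^{-1}$ is a classical tool for stochastic porous medium equations \cite{LR15}.

{\bf Restoration of ergodicity.} For the McKean--Vlasov equation with additive noise, Angeli, Barr\'e, Kolodziejczyk and Ottobre \cite{ABKO} show that there is at most one invariant measure. Delarue, Tanr\'e and Maillet \cite{DTM24} treat spatially constant common noise and a particular interaction. Gess, Gvalani and Martini \cite{GGM26} show that sufficiently strong divergence-free transport noise makes the point mass at the uniform state the only invariant measure. Our passage from a controlled contraction to mixing follows the generalised coupling method of \cite{HMS11,BKS20}.

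{\bf Metastability.} Theorems \ref{thm:B} and \ref{thm:C} are the counterparts of results of Freidlin and Wentzell \cite{FW} and of Holley, Kusuoka and Stroock \cite{HKS89} for finite-dimensional diffusions. The formula for $E_*$ is that of \cite{HKS89}. For mean-field particle systems, see Dawson and G\"artner \cite{DG89}, Gvalani and Schlichting \cite{GS20}, and the sharp exponential time scales obtained by Banerjee \cite{B26} on the circle. We know of no earlier result of either kind for \eqref{DK}.

\subsection{Structure of the paper}
Section \ref{sec:pre} constructs the semigroup and states the assumptions. Section \ref{sec:super} proves the super-contraction, and Section \ref{sec:erg} deduces Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:small}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $\|\cdot\|=\|\cdot\|_2$. For $u$ of mean zero, $\|u\|_{-1}=\|\nabla(-\Delta)^{-1}u\|\le\|u\|$. On $X$ we have $\|\rho\|\ge1$ and $\|\rho-1\|\le\|\rho\|$. The $L^2$, $L^1$ and $H^{-1}$ topologies have the same Borel sets on $X$, and the \emph{balls} $\{\rho\in X:\|\rho\|\le R\}$ are compact in $H^{-1}$. We set $B=\|v\|_\infty+\|K\|_\infty$.

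Let $(e_k)_{k\in\mathbb Z^d}$ be the real Fourier basis: $e_0=1$, and $e_k,e_{-k}$ are $\sqrt2\cos(2\pi k\cdot x)$, $\sqrt2\sin(2\pi k\cdot x)$ for $k$ in a half-lattice. The projection onto the modes $|k|\le N$ is $\Pi_N$. The letter $M$ denotes a continuous local martingale that may change from line to line, and $\langle M\rangle'$ is the time derivative of its quadratic variation. Finally, $\osc\varphi=\sup\varphi-\inf\varphi$.

\subsection{Setup and approximation}\label{sec:setup}
Let $\beta_k$ be independent $\mathbb R^d$-valued Brownian motions, let $a_k=a_{-k}\ge0$, and put
\[
\xi=\sum_ka_ke_k\beta_k,\qquad F_1=\sum_ka_k^2,\qquad F_3=4\pi^2\sum_k|k|^2a_k^2<\infty .
\]
Pointwise on $\T$ we have $\sum a_k^2e_k^2=F_1$, $\sum a_k^2e_k\nabla e_k=0$ and $\sum a_k^2|\nabla e_k|^2=F_3$. Hence, for a vector field $w$ and a scalar function $\Theta$,
\begin{equation}\label{qv}
\Big\langle\int w\cdot d\xi\Big\rangle'\le\min\big(F_1\|w\|_1^2,\ \sup_ka_k^2\,\|w\|^2\big),\qquad
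\Big\langle\int\nabla\Theta\cdot d\xi\Big\rangle'\le F_3\|\Theta\|_1^2 .
\end{equation}

Choose $\chi_n\in C_c^\infty((0,\infty))$ with $0\le\chi_n\le\chi_{n+1}\le1$ and $\chi_n=1$ on $[1/n,n]$. For $r\in\mathbb R$ define
\[
\sigma_n(r)=\int_0^r\frac{\chi_n(s)}{2\sqrt s}\,ds,\qquad\Psi_n(r)=\int_1^r\sigma_n'(s)^2\,ds ,
\]
where the integrands are zero for $s\le0$. Then
\begin{equation}\label{sigma}
0\le\sqrt r-\sigma_n(r)\le n^{-1/2}(1+r)\ \ (r\ge0),\qquad(\sigma_n(r)-\sigma_n(s))^2\le(r-s)(\Psi_n(r)-\Psi_n(s)),
\end{equation}
the second bound by the Cauchy--Schwarz inequality. We often drop the index $n$. The regularised equation in It\^o form, with a control $h$ added to the noise, is
\begin{equation}\label{R}
d\rho=\big[\Delta\rho+\tfrac12F_1\Delta\Psi_n(\rho)-\nabla\cdot j\big]dt-\nabla\cdot(\sigma_n(\rho)\,d\xi),\qquad j=\rho\,b[\rho]+\sigma_n(\rho)h .
\end{equation}
Unless a control is mentioned, $h=0$. The semigroup for $h=0$ is denoted by $P^n_t$.

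\begin{lemma}\label{lem:wp}
Let $h$ be a bounded progressively measurable vector field, or the feedback \eqref{feedback} below. For every initial datum in $X$, equation \eqref{R} has a unique solution, with paths in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ and values in $X$. For $S\in C^2$ with $S''$ bounded and $\phi\in C^1(\T)$, writing $S=S(\rho)$ and so on,
\begin{equation}\label{ito}
\begin{split}
d\int S\phi=\int\Big[&-S''|\nabla\rho|^2\phi-S'\big(1+\tfrac12F_1\sigma'^2\big)\nabla\rho\cdot\nabla\phi\\
&+j\cdot\nabla(S'\phi)+\tfrac12F_3S''\sigma^2\phi\Big]dx\,dt+\int\sigma\nabla(S'\phi)\cdot d\xi .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Truncate $b[\rho]$ pointwise at length $B$, which changes nothing on $X$. Regard \eqref{R} as an equation for $\rho-1$ in the Gelfand triple $L^2_0\subset H^{-1}\subset(L^2_0)^*$, where $L_0^2$ consists of mean-zero functions. The drift is hemicontinuous, coercive and of linear growth, and the noise coefficient has bounded Hilbert--Schmidt norm. The estimates in the proof of Lemma \ref{lem:diff}, with $m=n$, show that the coefficients are locally monotone with weight $C(1+\|\rho\|^2)$. As $\sigma_n$ is bounded and Lipschitz, the control preserves these properties; the feedback adds to the weight an adapted process with all moments. Under these conditions \cite[Theorem 5.1.3]{LR15} gives a unique solution, as a weak limit of Galerkin approximations.

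In the basis $(e_k)$ these approximations also satisfy the $L^2$ energy inequality, because the term $F_1\|\sigma'\nabla\rho\|^2$ produced by the noise is cancelled by the term $\frac12F_1\Delta\Psi$. Hence $\rho\in L^2(\Omega\times[0,T];H^1)$. Continuity in $L^2$ and \eqref{ito} now follow from It\^o's formula \cite{Kr13} and the same cancellation. Approximating $S(r)=(r_-)^2$ and using $\sigma=0$ on $(-\infty,0]$ gives $d\|\rho_-\|^2\le\frac12B^2\|\rho_-\|^2dt$. Thus $\rho\ge0$.
\end{proof}

Take $h=0$, $S(r)=r^2$ and $\phi=1$. The martingale is $2\int\nabla\Theta(\rho)\cdot d\xi$ with $\Theta'=\sigma$ and $0\le\Theta(r)\le\frac23r^{3/2}$. Since $\|\rho^{3/2}\|_1\le\|\rho\|$, we obtain
\begin{equation}\label{energy}
d\|\rho\|^2\le\big(-\|\nabla\rho\|^2+B^2\|\rho\|^2+F_3\big)dt+dM,\qquad\langle M\rangle'\le2F_3\|\rho\|^2 .
\end{equation}
Nash's inequality on $X$ reads $\|\rho\|^{2+4/d}\le C(1+\|\nabla\rho\|^2)$. With Jensen's inequality and comparison of ODEs it gives, for $0\le s\le t$,
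\begin{equation}\label{moments}
\begin{gathered}
\E\|\rho_t\|^2\le C\min(\|\rho_0\|^2,1+t^{-d/2}),\qquad\E\|\rho_t\|^2\le\E\|\rho_s\|^2+C(t-s),\\
\E\int_s^{s+1}\|\nabla\rho\|^2\le C\,\E\|\rho_s\|^2 .
\end{gathered}
\end{equation}
Here $C$ depends only on $d$, $B$ and an upper bound for $F_3$.

\begin{lemma}\label{lem:diff}
Let $\rho$ solve \eqref{R} with index $n$ and no control, and let $\trho$ solve it with index $m\ge n$ and control $h$. Put $u=\trho-\rho$ and $\psi=(-\Delta)^{-1}u$. Then
\[
d\|u\|_{-1}^2\le\Big(-\|u\|^2+4B^2\|\rho\|^2\|u\|_{-1}^2+2\int\sigma_m(\trho)h\cdot\nabla\psi+R\Big)dt+dM,
\]
where $R=0$ if $m=n$, and $R=CF_1n^{-1/2}(\|\rho\|^2+\|\trho\|^2)$ otherwise.
\end{lemma}

\begin{proof}
Apply It\^o's formula in $H^{-1}$. The Laplacian contributes $-2\|u\|^2$. The interaction contributes
\[
2\int\big(u\,b[\trho]+\rho\,(b[\trho]-b[\rho])\big)\cdot\nabla\psi\le4B\|\rho\|\,\|u\|\,\|u\|_{-1}\le\|u\|^2+4B^2\|\rho\|^2\|u\|_{-1}^2 .
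\]
For scalar $g$, Parseval's identity gives $\sum_i\|\partial_ig\|_{-1}^2\le\|g\|^2$, and so
\begin{equation}\label{HS}
\sum_{k,i}\|\partial_i(g\,a_ke_k)\|_{-1}^2\le F_1\|g\|^2 .
\end{equation}
The noise and the correction term therefore contribute at most $F_1\int q(\trho,\rho)$, where
\[
q(r,s)=(\sigma_m(r)-\sigma_n(s))^2-(r-s)(\Psi_m(r)-\Psi_n(s)).
\]
If $m=n$, then $q\le0$ by \eqref{sigma}. If $m>n$, replacing $\sigma_m$ by $\sigma_n$ costs at most $Cn^{-1/2}(1+r^2+s^2)$. Replacing $\Psi_m$ by $\Psi_n$ costs $(s-r)(\Psi_m-\Psi_n)(r)$. This is at most $\frac r4\log\frac1{nr}\le\frac1n$ for $r<1/n$, is zero for $1/n\le r\le n$, and is at most $\frac s4\log\frac rn\le\frac{rs}n$ for $r>n$.
\end{proof}

\begin{proposition}\label{prop:limit}
The solutions $\rho^n$ of \eqref{R} converge in probability in $C([0,T];H^{-1})\cap L^2([0,T];L^2)$, uniformly for initial data in a ball of $X$. The limit is a Markov process on $X$ and satisfies the first bound in \eqref{moments}. If $\varphi$ is bounded and Lipschitz in $H^{-1}$, then $P^n_t\varphi\to P_t\varphi$ uniformly on balls, and all these functions are $H^{-1}$-continuous on balls.
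\end{proposition}

\begin{proof}
Start $\rho^n,\rho^m$ from $y,y'$ in a ball, and let $\kappa_t=\exp(-4B^2\int_0^t\|\rho^n\|^2)$. By Lemma \ref{lem:diff} and \eqref{moments}, for stopping times $\vartheta\le T$,
\[
\E\Big[\kappa_\vartheta\|u_\vartheta\|_{-1}^2+\int_0^\vartheta\kappa_t\|u_t\|^2dt\Big]\le\|y-y'\|_{-1}^2+Cn^{-1/2},
\]
and the last term is absent if $m=n$. Since $1/\kappa_T$ is bounded in probability, the convergence and continuity statements follow. Fatou's lemma gives the moment bound. Together these allow us to pass to the limit in $\E[\varphi(\rho^n_{s+t})\mid\xi_r,\,r\le s]=P^n_t\varphi(\rho^n_s)$.
\end{proof}

\begin{remark}
We call this limit the solution of \eqref{DK}. It is the limit through which renormalised kinetic solutions are constructed in \cite[Section 5]{FG24} and \cite[Sections 5--6]{WWZ22}: for $S'$ compactly supported in $(0,\infty)$, \eqref{ito} is the kinetic equation, and \eqref{moments} bounds the kinetic measures. Kinetic solutions are unique, for example, if $d\ge2$, $v=0$ and $K$ is Lipschitz \cite[Theorem 1.1]{WWZ22}. Below we use only Proposition \ref{prop:limit}.
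\end{remark}

\subsection{Assumptions}
Let $N_0=N_0(d,B)\ge1$ be the integer fixed after Lemma \ref{lem:coercive}.

\begin{assumption}[Non-degeneracy]\label{asm:nd}
One of the following holds.
\begin{enumerate}
\item[(a)] $a_k>0$ for every $k$.
\item[(b)] $F_3\le1/N_0$, and $a_k>0$ for $|k|\le N_0$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Small noise]\label{asm:small}
We have $v=-\nabla V$ and $K=-\nabla W$, with $V,W\in C^\infty(\T)$ and $W$ even. The coefficients $a_k$ depend on $\e>0$, with $a_k^2\le2\e$. As $\e\to0$, we have $a_k^2/(2\e)\to1$ for each $k$, and $F_3\to0$.
\end{assumption}

Under Assumption \ref{asm:small}, $F_1\le2\e+F_3\to0$, and Assumption \ref{asm:nd}(b) holds for small $\e$.

\section{Super-contraction property and choice of weight function}\label{sec:super}

\subsection{Informal computation}
In Lemma \ref{lem:diff} take $m=n$ and the feedback
\begin{equation}\label{feedback}
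h=-\tfrac N2\,\Pi_N\big(\sigma(\trho)\nabla\psi\big).
\end{equation}
It contributes $-N\|\Pi_N(\sigma(\trho)\nabla\psi)\|^2$. If $\trho$ were bounded below, this term and $-\|u\|^2$ would together exceed any multiple $\Lambda\|u\|_{-1}^2$ in size once $N$ is large. In general we lose an amount that measures the size and the vacuum of $\rho$. With
\[
\ell_\theta(\rho)=\int\log_+\frac1{\rho+\theta},\qquad Q_\theta(\rho)=(4B^2+1)\|\rho\|^2+\ell_\theta(\rho),
\]
the growth rate of $\|u\|_{-1}^2$ will be at most $Q_\theta(\rho)-\Lambda$. We therefore look for a weight $G$ such that $G(\rho)^2$ has growth rate at most $C_0-Q_\theta(\rho)$, with $C_0$ independent of $\Lambda$. The functional $Q_\theta$ then cancels in the product.

\subsection{Rigorous proof of super-contraction}

\begin{lemma}[Choice of weight function]\label{lem:weight}
Let $\theta\in(0,1]$ and $G(\rho)=\exp(\frac12\|\rho\|^2+\frac12\mathcal V(\rho))$, where either
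\begin{enumerate}
\item[(a)] $F_1>0$, $\theta\ge1/n$ and $\mathcal V(\rho)=8F_1^{-1}\|\rho-1\|_{-1}^2$, or
\item[(b)] $\theta\ge F_3$ and $\mathcal V(\rho)=-\int\log\frac{\rho+\theta}{1+\theta}$.
\end{enumerate}
Then $G\ge1$, and $G$ is $L^2$-continuous and bounded on balls. There is $C_0$, independent of $n$ and $\theta$, such that for every uncontrolled solution of \eqref{R},
\[
G(\rho_t)^2\exp\int_0^t\big(Q_\theta(\rho_s)-C_0\big)ds
\]
is a supermartingale. In case (b), $C_0$ depends only on $d$ and $B$.
\end{lemma}

\begin{proof}
The properties of $G$ are clear, using Jensen's inequality in (b). We claim that
\begin{equation}\label{V}
d\mathcal V(\rho)\le\big(-\ell_\theta(\rho)+C\|\rho\|^2\big)dt+dM,\qquad\langle M\rangle'\le C\|\rho\|^2 .
\end{equation}

In case (a), It\^o's formula, \eqref{HS} and \eqref{qv} give
\[
d\|\rho-1\|_{-1}^2\le\Big(-F_1\int(\rho-1)\Psi(\rho)+2B\|\rho\|^2+F_1\Big)dt+dM,\qquad\langle M\rangle'\le4F_1\|\rho\|^2 .
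\]
The function $(r-1)\Psi_n(r)$ is nonnegative, and for $r\le\frac12$ it is at least $\frac18\log_+\frac1{r+\theta}$. So $\ell_\theta(\rho)\le1+8\int(\rho-1)\Psi(\rho)$, and \eqref{V} follows.

In case (b), put $w=\log\frac{\rho+\theta}{1+\theta}$. By \eqref{ito}, the drift of $\mathcal V$ is
\[
-\|\nabla w\|^2+\int\frac\rho{\rho+\theta}\,b[\rho]\cdot\nabla w+\frac{F_3}2\int\frac{\sigma^2}{(\rho+\theta)^2}\le-\tfrac12\|\nabla w\|^2+\tfrac12B^2+1 .
\]
The martingale is $\int\nabla\Theta(\rho)\cdot d\xi$ with $\Theta'(r)=\sigma(r)(r+\theta)^{-2}$ and $0\le\Theta\le\frac\pi2\theta^{-1/2}$, so $\langle M\rangle'\le3$. Moreover $(\rho-1)w\ge0$, and as before
\[
\ell_\theta(\rho)\le1+2\int(\rho-1)w\le1+2\|\rho-1\|_{-1}\|\nabla w\|\le1+2\|\rho\|^2+\tfrac12\|\nabla w\|^2 .
\]
This proves \eqref{V}, with $C$ depending only on $B$.

By \eqref{energy} and \eqref{V}, the drift of the process in the lemma is at most the process itself times $-\|\nabla\rho\|^2+C\|\rho\|^2-C_0$. By Nash's inequality this is nonpositive for large $C_0$. A nonnegative local supermartingale is a supermartingale.
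\end{proof}

\begin{lemma}[Coercivity of the feedback]\label{lem:coercive}
For every $\Lambda>0$ there is an integer $N=N(d,\Lambda)\ge1$ with the following property. For all $n\ge N$ and $\rho,\trho\in X$, with $u=\trho-\rho$ and $\psi=(-\Delta)^{-1}u$,
\[
\|u\|^2+N\|\Pi_N(\sigma_n(\trho)\nabla\psi)\|^2\ge\big(\Lambda-\|\rho\|^2-\ell_{1/N}(\rho)\big)\|u\|_{-1}^2 .
\]
\end{lemma}

\begin{proof}
Suppose that for each $N$ the inequality fails for some $n_N\ge N$ and $\rho_N,\trho_N$. Then $m_N=\|u_N\|_{-1}>0$. Put $z_N=u_N/m_N$, $\zeta_N=(-\Delta)^{-1}z_N$ and $s_N=\sigma_{n_N}(\trho_N)$. We have
\[
\|\rho_N\|^2+\ell_{1/N}(\rho_N)<\Lambda,\qquad\|z_N\|^2<\Lambda,\qquad\|\Pi_N(s_N\nabla\zeta_N)\|^2<\Lambda/N,\qquad\|s_N\|\le1 .
\]
Along a subsequence, $\rho_N\to\rho$, $z_N\to z$ and $s_N\to s$ weakly in $L^2$, and $\nabla\zeta_N\to\nabla\zeta$ strongly in $L^2$, where $-\Delta\zeta=z$. In particular $\|z\|_{-1}=1$, so $z\ne0$. Since $m_N\|z_N\|_1\le2$ and $\liminf\|z_N\|_1\ge\|z\|_1>0$, we may assume $m_N\to m<\infty$. Then $\trho_N\to\trho=\rho+mz$ weakly in $L^2$.

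All Fourier coefficients of $s\nabla\zeta\in L^1$ vanish, so $s\nabla\zeta=0$ almost everywhere. On $Y=\{s=0\}$ we have $\int_Ys_N\to0$, hence $\int_Y\trho_N^{1/2}\to0$ by \eqref{sigma}. H\"older's inequality gives
\[
\int_Y\trho_N\le\Big(\int_Y\trho_N^{1/2}\Big)^{2/3}\|\trho_N\|^{2/3}\to0 .
\]
Thus $\trho=0$ on $Y$, and $\nabla\zeta=0$ almost everywhere on $\{\trho>0\}$. As $\nabla\zeta\in H^1$, its derivatives vanish almost everywhere on its zero set. Therefore $z=0$ almost everywhere on $\{\trho>0\}$.

If $m>0$, then $z=-\rho/m\le0$ on $\{\trho=0\}$. So $z\le0$ everywhere, and $z=0$ because it has mean zero. If $m=0$, then $\trho=\rho$. The functional $\ell_\theta$ is convex, continuous on $X$ and nonincreasing in $\theta$, so $\ell_\theta(\rho)\le\Lambda$ for all $\theta>0$. Hence $\rho>0$ almost everywhere, and again $z=0$. Both cases contradict $z\neq0$.
\end{proof}

We now fix the parameters. Under Assumption \ref{asm:nd}(a) or (b), take $C_0$ from the corresponding case of Lemma \ref{lem:weight}. Take $N$ from Lemma \ref{lem:coercive} with $\Lambda=C_0+2$, and set $\theta=1/N$. In case (b) this $N$ depends only on $d$ and $B$, and it is the integer $N_0$. From now on $n\ge N$. Note that $G$ does not depend on $n$, and in case (b) it does not depend on the noise.

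\begin{theorem}[Super-contraction]\label{thm:super}
Let $\rho$ solve \eqref{R} without control, and let $\trho$ solve \eqref{R} with the same $n$ and the feedback \eqref{feedback}. Then $e^tG(\rho_t)\|\trho_t-\rho_t\|_{-1}$ is a continuous supermartingale. Moreover $\|h_t\|_\infty\le C_N\|\trho_t-\rho_t\|_{-1}$, with $C_N$ depending only on $d$ and $N$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:diff} and \ref{lem:coercive} give $d\|u\|_{-1}^2\le(Q_\theta(\rho)-\Lambda)\|u\|_{-1}^2dt+dM$. So $\|u_t\|_{-1}^2\exp\int_0^t(\Lambda-Q_\theta(\rho_s))ds$ is a nonnegative supermartingale. Its geometric mean with the supermartingale of Lemma \ref{lem:weight} is $e^tG(\rho_t)\|u_t\|_{-1}$. This is a supermartingale by the conditional Cauchy--Schwarz inequality. Finally, $\|h\|_\infty\le C_N\|\sigma(\trho)\nabla\psi\|_1\le C_N\|u\|_{-1}$.
\end{proof}

\section{Ergodicity}\label{sec:erg}

Let $L=1+C_N/\min_{|k|\le N}a_k$. For $y,y'\in X$ and bounded measurable $\varphi$ define
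\[
\delta(y,y')=G(y)\|y-y'\|_{-1},\qquad\mathsf d(y,y')=\min\big(1,6\sqrt{L\delta(y,y')}\big),\qquad[\varphi]=\sup_{y\ne y'}\frac{|\varphi(y)-\varphi(y')|}{\mathsf d(y,y')} .
\]
The function $\mathsf d$ need not be symmetric. Let $\omega_n(t)$ be the supremum of $\osc P^n_t\varphi$ over all $\varphi$ that are $1$-Lipschitz in $H^{-1}$ and satisfy $\osc\varphi\le1$. Such $\varphi$ have $[\varphi]\le1$, and $\osc\varphi\le[\varphi]$ always holds.

\begin{proposition}\label{prop:crit}
Let $X_0\subset X$ be a Borel set with $\delta\le\bar\delta$ on $X_0\times X_0$, where $\bar\delta>0$. Suppose that for all $y,y'\in X$ there is $s\le T_0$ with $P^n_s(y,X_0)P^n_s(y',X_0)\ge p_0$. Put
\[
p=\tfrac14\exp(-8L\bar\delta-8L^2\bar\delta^2),\qquad T=T_0+3+\log_+(576L\bar\delta).
\]
Then $\omega_n(t)\le(1-p_0p)^{\lfloor t/T\rfloor}$.
\end{proposition}

\begin{proof}
It suffices to show $[P^n_T\varphi]\le1-p_0p$ when $[\varphi]\le1$. We may assume $0\le\varphi\le1$.

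\textbf{Step 1: Change of measure.} Fix $y\ne y'$ and $R,t>0$, and write $\delta=\delta(y,y')$. Start $\rho,\trho$ from $y,y'$ as in Theorem \ref{thm:super}. Switch off the control at the first time $\vartheta$ at which $e^s\delta(\rho_s,\trho_s)\ge R$. The maximal inequality gives $\mathbb P(\vartheta\le t)\le\delta/R$. With $h_k=\int he_k$, let
\[
M=\sum_{|k|\le N}a_k^{-1}\int_0^{t\wedge\vartheta}h_k\cdot d\beta_k,\qquad Z=\exp\big(-M-\tfrac12\langle M\rangle\big).
\]
Before $\vartheta$ we have $\|h_s\|\le C_NRe^{-s}$, so $\langle M\rangle\le L^2R^2$. By Girsanov's theorem and uniqueness, $\E[Z\varphi(\trho_t)]=P^n_t\varphi(y')$. Hence
\[
P^n_t\varphi(y)-P^n_t\varphi(y')\le\E\big[(1\wedge Z)(\varphi(\rho_t)-\varphi(\trho_t))\big]+\E(1-Z)_+ .
\]
Applying this also to $1-\varphi$, and writing $\mathsf d_t=\mathsf d(\rho_t,\trho_t)$, we obtain
\begin{equation}\label{couple}
|P^n_t\varphi(y)-P^n_t\varphi(y')|\le\E[(1\wedge Z)\mathsf d_t]+\E(1-Z)_+=1-\E[(1\wedge Z)(1-\mathsf d_t)] .
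\end{equation}

\textbf{Step 2: Nearby points.} Suppose $\mathsf d(y,y')<1$ and $t\ge3$. Pinsker's inequality gives $\E(1-Z)_+\le LR/2$. Theorem \ref{thm:super} and Jensen's inequality give $\E[\mathsf d_t;\vartheta>t]\le6e^{-t/2}\sqrt{L\delta}$. With $R=\sqrt{\delta/L}$, the right side of \eqref{couple} is at most
\[
\frac{LR}2+\frac\delta R+6e^{-t/2}\sqrt{L\delta}\le3\sqrt{L\delta}=\tfrac12\mathsf d(y,y').
\]

\textbf{Step 3: Distant points.} First let $y,y'\in X_0$, $t\ge T-T_0$ and $R=4\bar\delta$. The event $\{\vartheta>t,\ M\le2LR\}$ has probability at least $\frac12$. On it, $\mathsf d_t\le6\sqrt{LRe^{-t}}\le\frac12$ and $Z\ge4p$. So \eqref{couple} is at most $1-p$. For arbitrary $y,y'$, take $s$ as in the hypothesis and integrate $P^n_{T-s}\varphi(z)-P^n_{T-s}\varphi(z')$ against $P^n_s(y,dz)P^n_s(y',dz')$. This gives $|P^n_T\varphi(y)-P^n_T\varphi(y')|\le1-p_0p$, which is the required bound when $\mathsf d(y,y')=1$.
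\end{proof}

\begin{proposition}\label{prop:pass}
Suppose $\omega_n\le\bar\omega$ for all large $n$, where $\bar\omega:[0,\infty)\to(0,1]$ decreases to zero. Then $P^n$, for large $n$, and $P$ have unique invariant probability measures $\mu^n$ and $\mu$, and $\mu^n\to\mu$ weakly on $(X,\|\cdot\|_{-1})$. Moreover $\int\|\rho\|^2d\mu^n\le C$, and
\[
\mathcal M(t)\le C\quad(t\ge1),\qquad\mathcal M(t)\le C\,\bar\omega(t-1)^{1/(2d+4)}\quad(t\ge2).
\]
Here $C$ depends only on $d$, $B$ and an upper bound for $F_3$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:limit}, the bound $\bar\omega$ also holds for $P$. We have $|P_{t+s}\varphi(y)-P_t\varphi(y)|\le\osc P_t\varphi$, and the laws $P_t(y,\cdot)$, $t\ge1$, are tight in $(X,\|\cdot\|_{-1})$ by \eqref{moments}. So they converge to a measure $\mu$ that is independent of $y$ and has second moment at most $C$. It is invariant because $P_s\varphi$ is $H^{-1}$-continuous on balls, and it is unique because $\osc P_t\varphi\to0$. The same argument applies to $P^n$. For $\varphi$ as in the definition of $\omega_n$,
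\[
|\mu^n(\varphi)-\mu(\varphi)|\le2\bar\omega(t)+|P_t^n\varphi(y)-P_t\varphi(y)|,
\]
which gives $\mu^n\to\mu$. The bound $\mathcal M(t)\le C$ follows from \eqref{moments}.

Let $t\ge2$, $\bar\omega=\bar\omega(t-1)$ and $m\in\mathbb N$. On $X$, the function $\|\Pi_m\rho\|^2$ has oscillation and $H^{-1}$-Lipschitz constant at most $Cm^{d+1}$. Along a solution of \eqref{R}, its expectation therefore varies by at most $Cm^{d+1}\bar\omega$ over $[t-1,t]$. For $s\in[t-1/m,t]$, \eqref{moments} gives
\[
\E\|\rho_t\|^2\le\E\|\rho_s\|^2+\frac Cm\le\E\|\Pi_m\rho_t\|^2+Cm^{d+1}\bar\omega+\frac{\E\|\nabla\rho_s\|^2}{m^2}+\frac Cm .
\]
Averaging over $s$ yields $\E\|\rho_t-\Pi_m\rho_t\|^2\le C(m^{-1}+m^{d+1}\bar\omega)$. By Fatou's lemma this also holds for the limit $n\to\infty$.

Let $\varphi$ be $1$-Lipschitz in $L^2$, and extend it to all of $L^2$ with the same constant. On $X$, the function $\varphi\circ\Pi_m$ has oscillation and $H^{-1}$-Lipschitz constant at most $Cm^{d+1}$. Hence
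\[
\osc P_t\varphi\le Cm^{d+1}\bar\omega+C(m^{-1}+m^{d+1}\bar\omega)^{1/2}.
\]
Take $m=\lceil\bar\omega^{-1/(d+2)}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \eqref{moments} there is a ball $X_0$ with $P^n_1(y,X_0)\ge\frac34$ for all $y$ and $n$. On $X_0\times X_0$ the function $\delta$ is bounded. Apply Proposition \ref{prop:crit} with $T_0=1$ and $p_0=\frac12$, and then Proposition \ref{prop:pass}.
\end{proof}

\section{Small noise and metastability}\label{sec:small}

Assumption \ref{asm:small} is in force. We work with \eqref{R} and let $n\to\infty$ only at the end. A statement holds \emph{eventually} if there are $\e_0,n_0$ such that it holds for all $\e<\e_0$ and $n>n_0$.

\subsection{The free energy landscape}
For a probability density $\rho$ and $y\in\Sm$ put
\begin{gather*}
U[\rho]=V+W*\rho,\qquad\D(\rho)=\|2\nabla\sqrt\rho+\sqrt\rho\,\nabla U[\rho]\|^2,\qquad H(\rho|y)=\int\rho\log\frac\rho y,\\
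\Sigma_f=\{\F\le f\},\qquad\K=\{\D=0\},\qquad O_r(y)=\{\rho:H(\rho|y)<r\},
\end{gather*}
with $\D(\rho)=\infty$ if $\sqrt\rho\notin H^1$. In this section the weak topology is that of measures. We use the following standard facts.

The sets $\Sigma_f$ and $\{\D\le\delta\}$ are weakly compact. On the latter the entropy is weakly continuous, by Rellich's theorem for $\sqrt\rho$. If $H(\rho|y)\to0$, then $\rho\to y$ in $L^1$ and $\F(\rho)\to\F(y)$. The heat semigroup decreases the entropy, so
\begin{equation}\label{heat}
\F(e^{s\Delta}\rho)\le\F(\rho)+Cs .
\end{equation}
The noiseless equation defines a continuous semiflow $\Gamma_t$ on $\Sm$, with $\frac d{dt}\F(\Gamma_ty)=-\D(\Gamma_ty)$. Its drift is bounded in every $C^k$, so by parabolic regularity and Harnack's inequality $\Gamma_1(\Sm)$ is relatively compact in $\Sm$. Thus every trajectory has limit points, and they lie in $\K$. In particular $\F$ has a minimiser $y_*\in\K$, which we fix.

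A \emph{well at level $f$} is a connected component of $\Sm\cap\{\F<f\}$. Wells are open and path-connected, so $y,z$ lie in the same well at level $f$ if and only if $\Phi(y,z)<f$. A well contains the limit points of all trajectories that start in it.

\begin{lemma}\label{lem:land}
\leavevmode
\begin{enumerate}
\item[(a)] $\K$ is a compact subset of $\Sm$. A function $g$ on $\K$ with $|g(y)-g(z)|\le C\|y-z\|_{C^1}^2$ takes finitely many values. In particular $\F$ has finitely many critical values.
\item[(b)] Let $A$ be a well at level $f$, and let $f'<f$. There is a subset $\C\subset\Sigma_{f'}$, weakly open and closed in $\Sigma_{f'}$, with $\C\cap\Sm=A\cap\Sigma_{f'}$. Distinct wells give disjoint sets.
\item[(c)] Let $z,z'\in\K$ lie in the same well at level $f$, and let $f_0$ be the largest critical value strictly below $f$. Then $z,z'$ lie in a connected subset of $\Sm\cap\Sigma_{f_0}$.
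\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements of $\K$ are the densities $e^{-U}/\int e^{-U}$, where $U$ is a zero of the map
\[
U\mapsto U-V-W*\Big(e^{-U}\Big/\int e^{-U}\Big)
\]
on $C^1(\T)$. The zeros are bounded in every $C^k$, so they form a compact set. The map is real-analytic, and its derivative is the identity plus a compact operator. By the Lyapunov--Schmidt reduction, a neighbourhood of each zero in the zero set is the analytic image of a compact semianalytic subset of a Euclidean space. Such a set has finitely many connected components, and any two points of a component are joined within it by a rectifiable curve \cite[Corollary 2.7 and Theorem 6.10]{BM88}. So $\K$ is a finite union of sets, each connected by Lipschitz curves in $\K$. Along such a curve $g$ has zero derivative. The function $\F$ satisfies the quadratic bound because its first variation vanishes on $\K$.

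(b) Fix $s>0$ with $f'+Cs<f$ in \eqref{heat}. Then $e^{s\Delta}$ maps $\Sigma_{f'}$ continuously into $\Sm\cap\{\F<f\}$. Let $\C$ be the preimage of $A$. For $y\in\Sm\cap\Sigma_{f'}$, the path $(e^{r\Delta}y)_{r\le s}$ stays in one well, which identifies $\C\cap\Sm$.

(c) Let $\alpha$ be the range of a path from $z$ to $z'$ in the well. For $y\in\alpha$, $\F(\Gamma_ty)$ decreases to a critical value, which is at most $f_0$. By Dini's theorem, $\max(\F\circ\Gamma_t,f_0)\to f_0$ uniformly on $\alpha$. The sets $\overline{\bigcup_{t\ge T}\Gamma_t\alpha}$, $T\ge1$, are nested, compact and connected, and contain $z,z'$. Their intersection is the required set.
\end{proof}

\subsection{Dissipation and steering}
The correction term $\Delta\Psi(\rho)$ is singular at vacuum. We remove it by a logarithmic cutoff in the energy.

\begin{lemma}\label{lem:free}
Let $\mathcal G_t(\rho)=\int\rho\log\rho+\int\bar V_t\rho+\frac12\int\rho\,\bar W*\rho$, where $\bar V(t,x)$ and the even function $\bar W$ are smooth and bounded together with their derivatives. Put $\bar U=\bar V_t+\bar W*\rho$ and $w=2\nabla\sqrt\rho+\sqrt\rho\nabla\bar U$. Let $h$ be a bounded control. For every $\kappa>0$ there is a functional $\tilde{\mathcal G}_t$ with $|\tilde{\mathcal G}_t-\mathcal G_t|\le\kappa$ such that, for small $\e$ and all $n$, solutions of \eqref{R} satisfy
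\begin{gather*}
d\tilde{\mathcal G}_t(\rho)=\Big[\int\rho\,\partial_t\bar V-\int\Big(2\nabla\sqrt\rho-\frac j{\sqrt\rho}\Big)\cdot w+R\Big]dt+dM,\\
|R|\le\kappa(1+\|w\|^2),\qquad\langle M\rangle'\le2\e\big(\|w\|^2+\kappa(1+\|w\|^2)\big).
\end{gather*}
Quotients by $\sqrt\rho$ are zero where $\rho=0$.
\end{lemma}

\begin{proof}
Let $\I=4\|\nabla\sqrt\rho\|^2$, so that $\I\le2\|w\|^2+C$. Apply \eqref{ito} to $(r+\theta)\log(r+\theta)$ and let $\theta\downarrow0$. Since $\sigma_n$ vanishes near zero, monotone and dominated convergence give
\[
d\int\rho\log\rho=\Big[-\I+\int j\cdot\frac{\nabla\rho}\rho+\frac{F_3}2\int\frac{\sigma^2}\rho\Big]dt+\int\frac\sigma\rho\nabla\rho\cdot d\xi .
\]
For $\eta\in(0,1)$ choose a smooth $S$ with $S=0$ near zero, $S'=1$ on $[\eta,\infty)$ and $0\le rS''(r)\le\eta$. This is possible because $\int_0^\eta dr/r=\infty$. Then $0\le r-S(r)\le\eta$. Define $\tilde{\mathcal G}_t$ by replacing $\rho$ with $S(\rho)$ in the last two terms of $\mathcal G_t$, and put $\tilde U=\bar V_t+\bar W*S(\rho)$. Both $|\tilde{\mathcal G}_t-\mathcal G_t|$ and $\|\tilde U-\bar U\|_{C^1}$ are at most $C\eta$.

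Expand $\bar W$ in a Fourier series, and use \eqref{ito} and the product rule. The differential of the last two terms is the right side of \eqref{ito} with $\phi=\tilde U$, plus $\int S\,\partial_t\bar V\,dt$, plus a second-order term. The latter is bounded by
\[
\|\bar W\|_\infty\sum_{k,i}\|S'\partial_i(\sigma a_ke_k)\|^2\le C(F_1\I+F_3).
\]
The main terms add up to $\int\rho\,\partial_t\bar V-\int(\nabla\rho-j)\cdot(\nabla\rho/\rho+\nabla\bar U)$, as claimed. Using $|j|\le C(\rho+\sqrt\rho)$ and $\sigma^2\le\rho$, the remaining terms satisfy
\begin{gather*}
\Big|\int S''\tilde U\,(j-\nabla\rho)\cdot\nabla\rho\Big|\le C\eta(1+\I),\qquad
\Big|\int(j-\nabla\rho)\cdot(S'\nabla\tilde U-\nabla\bar U)\Big|\le C\sqrt\eta\,(1+\I),\\
F_1\Big|\int S'\sigma'^2\nabla\rho\cdot\nabla\tilde U\Big|\le C_\eta F_1(1+\I),\qquad
F_3\int\frac{\sigma^2}\rho+F_3\int S''\sigma^2|\tilde U|\le CF_3,
\end{gather*}
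and $|\int(S-\rho)\partial_t\bar V|\le C\eta$. The martingale is $\int(\sigma/\sqrt\rho)\,\tilde w\cdot d\xi$, where $\tilde w=2\nabla\sqrt\rho+\sqrt\rho\,\nabla(S'\tilde U)$. Since $\|\tilde w-w\|\le C\sqrt\eta(1+\sqrt\I)$, its quadratic variation is controlled by \eqref{qv}. Choose first $\eta$ and then $\e$ small.
\end{proof}

For $\mathcal G=\F$ and $h=0$ we obtain $\tilde\F$ with $|\tilde\F-\F|\le\kappa$ and
\begin{equation}\label{dF}
d\tilde\F=(-\D+R)\,dt+dM,\qquad|R|\le\kappa(1+\D),\qquad\langle M\rangle'\le2\e\big(\D+\kappa(1+\D)\big).
\end{equation}
The next lemma is the usual combination of relative entropy and a change of measure.

\begin{lemma}\label{lem:steer}
Let $(y_t)_{t\le T}$ be a smooth path in $\Sm$ with $\partial_ty=\Delta y-\nabla\cdot(y(b[y]+\mathbf c))$ for a smooth field $\mathbf c$. Define its cost as $\mathcal A=\frac14\int_0^T\!\int y|\mathbf c|^2$. For every $r>0$ there is $r'>0$ such that eventually
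\[
P^n_T(z,O_r(y_T))\ge e^{-(\mathcal A+r)/\e}\qquad\text{for all }z\in X\cap O_{r'}(y_0).
\]
If $\mathbf c=0$, the right side may be replaced by $\frac34$.
\end{lemma}

\begin{proof}
Let $\kappa\le\frac12$. Choose a smooth deterministic $h$ with finitely many spatial modes and $\|h-\sqrt y\,\mathbf c\|_\infty\le\kappa$; take $h=0$ if $\mathbf c=0$. Let $\rho$ solve \eqref{R} with this control and $\rho_0=z$. Apply Lemma \ref{lem:free} with $\bar V=-\log y$ and $\bar W=0$, so that $\mathcal G_t=H(\rho|y_t)$. Integration by parts gives $\int\rho\,\partial_t\bar V=\int\sqrt\rho\,w\cdot(\nabla\log y-b[y]-\mathbf c)$. The drift of $\tilde{\mathcal G}$ is therefore
\[
-\|w\|^2+\int w\cdot\Big[\sqrt\rho\,(b[\rho]-b[y])+\Big(\frac\sigma{\sqrt\rho}-1\Big)h+(h-\sqrt y\,\mathbf c)+(\sqrt y-\sqrt\rho)\,\mathbf c\Big]+R .
\]
Distinguishing whether or not $\rho\in[y/4,4y]$, we get $|\sigma/\sqrt\rho-1|\le C(n^{-1/2}+|\sqrt\rho-\sqrt y|)$ from \eqref{sigma}. Also $\|\rho-y\|_1^2+\|\sqrt\rho-\sqrt y\|^2\le3H(\rho|y)$. So the drift is at most $C(H(\rho|y)+\kappa+1/n)$, and Gronwall's lemma gives
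\[
\E H(\rho_T|y_T)\le C(r'+\kappa+1/n).
\]
For small $r',\kappa$ it follows that eventually $\rho_T\in O_r(y_T)$ with probability at least $\frac34$.

The Girsanov density that removes $h$ is $\exp(-M-s^2/2)$, where $M$ is a centred Gaussian variable of variance $s^2=\sum_ka_k^{-2}\int_0^T|h_k|^2$. Thus $P^n_T(z,O_r(y_T))\ge\frac12\exp(-2s-s^2/2)$. As $\e\to0$, we have $\e s^2/2\to\frac14\int_0^T\|h\|^2\le\mathcal A+C\kappa$. Take $\kappa$ small.
\end{proof}

\subsection{Occupation measures}\label{sec:occ}
Fix $\tau>0$. Take a sequence of triples $(\e,n,\pi)$ with $\e\to0$ and $n\to\infty$, where the $\pi$ are probability measures on $X$ with $\int\|\rho\|^2d\pi$ bounded. Put
\[
\lambda=e^{-\tau/\e},\qquad\nu=\lambda\int_0^\infty e^{-\lambda t}\,\pi P^n_t\,dt .
\]
Let $\Lim$ denote the limit along a fixed free ultrafilter on the index set. A strict inequality for $\Lim$ that holds for every such sequence holds eventually, since otherwise the counterexamples would form a sequence. Define
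\[
J(y)=-\lim_{r\downarrow0}\Lim\e\log\nu(O_r(y))\in[0,\infty],\qquad y\in\Sm .
\]

For $\gamma\in[0,1]$ and a weakly closed set $\C$, let
\[
m_\gamma(\delta)=\Lim\e\log\int_{\C\cap\{\D\le\delta\}}e^{\gamma\F/\e}\,d\nu .
\]
The sets $O_r(z)$ are relatively open in the compact set $\{\D\le1\}$. Given radii $r_z>0$ for $z\in\K\cap\C$, finitely many $O_{r_z}(z)$ therefore cover $\C\cap\{\D\le\delta\}$ when $\delta$ is small. Taking the radii small gives
\begin{equation}\label{cover}
\lim_{\delta\downarrow0}m_\gamma(\delta)\le\sup_{z\in\K\cap\C}\big(\gamma\F(z)-J(z)\big).
\end{equation}

\begin{lemma}\label{lem:J}
The function $J$ is finite and continuous on $\Sm$. It takes finitely many values on $\K$, and one of them is zero. Moreover $J-\F$ is nondecreasing along $\Gamma_t$.
\end{lemma}

\begin{proof}
Since $\nu P^n_T\le e^{\lambda T}\nu$, Lemma \ref{lem:steer} gives
\begin{equation}\label{Jcost}
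J(y_T)\le J(y_0)+\mathcal A
\end{equation}
for every path as in that lemma. The segment from $y$ to $z$, traversed in time $T$, is such a path, with $y_t\mathbf c=\nabla y_t-y_tb[y_t]+T^{-1}\nabla(-\Delta)^{-1}(z-y)$. Its cost is at most $\frac T2\max_{[y,z]}\D+C\|y-z\|^2/T$, where $C$ depends on a lower bound for $y$ and $z$. Optimising in $T$ yields
\begin{equation}\label{Jlip}
J(z)\le J(y)+C\|y-z\|\max_{[y,z]}\sqrt\D .
\end{equation}
If $y,z\in\K$, the last term is at most $C\|y-z\|_{C^1}^2$.

By \eqref{dF} with $\kappa\le\frac12$, eventually $\frac12\int\D\,d\nu\le\kappa+\lambda\int(\tilde\F+\kappa)\,d\pi$. Hence $\nu(\D\le\delta)\to1$ for each $\delta>0$. Now \eqref{cover}, with $\gamma=0$ and $\C$ the whole space, gives $\inf_\K J=0$. Together with \eqref{Jlip} and Lemma \ref{lem:land}(a), this proves the first two assertions.

The reversed trajectory $y_t=\Gamma_{T-t}y$ corresponds to $\mathbf c=2\nabla(\log y_t+U[y_t])$. Its cost is $\int_0^T\D(y_t)\,dt=\F(y)-\F(\Gamma_Ty)$. So \eqref{Jcost} gives the last assertion.
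\end{proof}

We turn to the flux balance. Let $\gamma,\delta\in(0,1)$ and $\kappa=(1-\gamma)\delta/8$, and take $\tilde\F$ from \eqref{dF}. Given a level $f$, choose a smooth nonincreasing $\zeta$ with $\zeta=1$ on $(-\infty,f-3\kappa]$ and $\zeta=0$ on $[f-2\kappa,\infty)$. Put
\[
\Xi(s)=-\int_s^\infty e^{\gamma r/\e}\zeta(r)\,dr .
\]

\begin{lemma}[Flux balance]\label{lem:flux}
Let $\C$ be weakly open and closed in $\Sigma_f$, and let $Y=\mathbf 1_\C\,\Xi(\tilde\F)$. For $\e$ below a threshold independent of $f$,
\begin{equation}\label{flux}
\lambda\Big(\int Y\,d\nu-\int Y\,d\pi\Big)+2\kappa\int_\C\Xi'(\tilde\F)\,d\nu\le4\kappa\,e^{\kappa/\e}\int_{\C\cap\{\D\le\delta\}}e^{\gamma\F/\e}\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
The compact sets $\C$ and $\Sigma_f\setminus\C$ are separated by finitely many Fourier coefficients. So there is a smooth function $\varphi_0$ of these coefficients that equals $1$ near the first set and $0$ near the second. The derivatives of $\varphi_0$ vanish on $\Sigma_f$, while $\Xi(\tilde\F)$, $\Xi'(\tilde\F)$ and $\Xi''(\tilde\F)$ vanish off $\Sigma_f$. Hence $Y=\varphi_0\,\Xi(\tilde\F)$, and the product rule gives $dY(\rho_t)=\mathbf 1_\C(\rho_t)\,d\,\Xi(\tilde\F(\rho_t))$.

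We have $\Xi'\ge0$ and $\e\Xi''\le\gamma\Xi'$. By \eqref{dF} and the choice of $\kappa$, the drift of $Y$ is at most
\[
\mathbf 1_\C\,\Xi'(\tilde\F)\big(-(1-\gamma)\D+2\kappa(1+\D)\big)\le\mathbf 1_\C\,\Xi'(\tilde\F)\big(4\kappa\mathbf 1_{\{\D\le\delta\}}-2\kappa\big).
\]
Both $Y$ and the right side are bounded. Apply It\^o's formula to $\lambda e^{-\lambda t}Y(\rho_t)$ on $[0,\infty)$, take expectations, and use $\Xi'(\tilde\F)\le e^{\kappa/\e}e^{\gamma\F/\e}$.
\end{proof}

\begin{proposition}\label{prop:const}
For every $f$, the function $g=\min(J-\F,\tau-f)$ is constant on each well at level $f$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Reduction to critical points.} Let $A$ be a well at a level $f'\le f$, and let $y\in A$. By Lemma \ref{lem:J}, $g(y)\le g(z)$ for any limit point $z\in\K\cap A$ of $\Gamma_ty$.

For a lower bound, choose $f''\in(\F(y),f')$ and the set $\C\subset\Sigma_{f''}$ of Lemma \ref{lem:land}(b). Apply Lemma \ref{lem:flux} at level $f''$. If $\delta$ and then $r$ are small, $O_r(y)\subset\C\cap\Sigma_{f''-4\kappa}$, and on this set $\Xi'(\tilde\F)=e^{\gamma\tilde\F/\e}$. Also $|Y|\le\e\gamma^{-1}e^{\gamma f''/\e}$. Thus \eqref{flux} gives
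\[
\gamma\F(y)-J(y)-\kappa\le\max\big(\gamma f''-\tau,\ m_\gamma(\delta)+\kappa\big).
\]
Let $\delta\downarrow0$, use \eqref{cover}, and let $\gamma\uparrow1$. We obtain $g(y)\ge\min_{\K\cap A}g$. So $g$ is constant on $A$ as soon as it is constant on $\K\cap A$.

\textbf{Step 2: Induction.} We show that $g$ is constant on the wells at every level $f'\le f$, by induction on the number of critical values strictly below $f'$. If there are none, there are no wells. Otherwise let $f_0$ be the largest one. By the induction hypothesis $g$ is constant on each well at level $f_0$, and each of these contains a critical point. So on $\Sm\cap\{\F<f_0\}$ the function $g$ takes values in the finite set $g(\K)$.

A non-critical $y\in\Sm$ with $\F(y)=f_0$ is the limit as $t\downarrow0$ of $\Gamma_ty\in\{\F<f_0\}$. By continuity, $g$ therefore takes finitely many values on $\Sm\cap\Sigma_{f_0}$, and is constant on its connected subsets. By Lemma \ref{lem:land}(c), $g$ is constant on $\K\cap A$ for every well $A$ at level $f'$. Step 1 completes the induction.
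\end{proof}

\begin{corollary}\label{cor:J}
If $\tau>E_*$, then $J=\F$ on the well of $y_*$ at every level $f\in(0,\tau)$. In particular $J(y_*)=0$.
\end{corollary}

\begin{proof}
Take $z\in\K$ with $J(z)=0$, and $f\in(\F(z)+E_*,\F(z)+\tau)$. Since
\begin{equation}\label{depth}
\Phi(z,y_*)\le\F(z)+E_*,
\end{equation}
the well of $z$ at level $f$ contains $y_*$. We have $g(z)=-\F(z)<\tau-f$, so $J-\F=-\F(z)$ on this well. At $y_*$ this reads $0\le J(y_*)=-\F(z)$. Hence $\F(z)=0$, and $f$ can be taken arbitrarily close to $\tau$.
\end{proof}

\begin{remark}[Two copies]\label{rem:two}
Everything in Section \ref{sec:occ} also holds for a pair of independent solutions. Replace $X,\Sm,\K$ by their squares and $y_*$ by $(y_*,y_*)$, and let $\F,\D,H,\mathcal A$ be the sums over the two components. Then \eqref{dF} holds by addition, since the martingales are orthogonal, and Lemma \ref{lem:steer} holds by multiplication. In Lemma \ref{lem:land}, products of sets connected by Lipschitz curves have the same property, and the flows act componentwise. The number $E_*$ enters only through \eqref{depth}. This holds for pairs with the same $E_*$, as one sees by moving one component at a time.
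\end{remark}

\subsection{Proofs of the small noise results}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mu^{\e,n}$ be the invariant measure of \eqref{R}, and take $\pi=\mu^{\e,n}$. Then $\nu=\pi$ for every $\tau$. Each $y\in\Sm$ lies in the well of $y_*$ at some level, so Corollary \ref{cor:J} gives $J=\F$ on $\Sm$. Consequently, for $y\in\Sm$ and $r,\eta>0$, eventually
\begin{equation}\label{lower}
\mu^{\e,n}\big(\|\rho-y\|_1\le r\big)\ge e^{-(\F(y)+\eta)/\e}.
\end{equation}

In \eqref{flux} the first term now vanishes. Take $\C=\Sigma_f$ and let $f\to\infty$. This gives
\[
\Lim\e\log\int e^{\gamma\F/\e}\,d\mu^{\e,n}\le2\kappa+m_\gamma(\delta),
\]
with $m_\gamma$ taken over the whole space. By \eqref{cover}, the limit of the right side as $\delta\downarrow0$ is at most $\max_\K(\gamma-1)\F=0$. By Chebyshev's inequality with $\gamma$ close to $1$, for $f,\eta>0$ we have eventually
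\begin{equation}\label{upper}
\mu^{\e,n}(\F>f)\le e^{-(f-\eta)/\e}.
\end{equation}

In $(X,\|\cdot\|_{-1})$ the event in \eqref{lower} is closed and the event in \eqref{upper} is open, by lower semicontinuity. By Proposition \ref{prop:pass}, both bounds pass to $\mu^\e$ as $n\to\infty$. The upper bound of the theorem follows from \eqref{upper}, since $A\subset\{\F>f\}$ whenever $f<\inf_A\F$. The lower bound follows from \eqref{lower}, since $\inf_{O\cap\Sm}\F=\inf_O\F$ by \eqref{heat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
\textbf{Step 1: The upper bound.} Fix $\tau>E_*$ and $\kappa>0$. By \eqref{moments} there is a ball $X_1$ with $P^n_1(y,X_1)\ge\frac34$ for all $y,n$ and small $\e$. Let $X_0=X_1\cap O_r(y_*)$. We are in case (b) of Assumption \ref{asm:nd}, so $G$ is bounded on $X_1$ independently of $\e$, and $L\le C\e^{-1/2}$. For every $m$ we have $\|u\|_{-1}^2\le Cm^d\|u\|_1^2+m^{-2}\|u\|^2$, so the $H^{-1}$-diameter of $X_0$ tends to zero with $r$. We can thus fix $r$ such that, for small $\e$, the number $p$ in Proposition \ref{prop:crit} is at least $e^{-\kappa/\e}$.

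Apply Lemma \ref{lem:steer} to the constant path $y_*$. It gives $r'>0$ such that eventually $P^n_1(z,X_0)\ge\frac12$ for all $z\in O:=X\cap O_{r'}(y_*)$. Next apply Corollary \ref{cor:J} to two copies, with $\pi=P^n_1(y,\cdot)\otimes P^n_1(y',\cdot)$. By \eqref{moments}, the points $y,y'\in X$ may vary arbitrarily along the sequence. Hence eventually, for all $y,y'\in X$,
\[
\lambda\int_0^\infty e^{-\lambda t}P^n_{t+1}(y,O)\,P^n_{t+1}(y',O)\,dt\ge e^{-\kappa/\e}.
\]
The times $t>\e^{-2}/\lambda$ contribute at most $e^{-1/\e^2}$. So at some $t\le\e^{-2}e^{\tau/\e}$ the product of the two probabilities is at least $\frac12e^{-\kappa/\e}$. After one more unit of time we obtain the hypothesis of Proposition \ref{prop:crit}, with
\[
T_0=2+\e^{-2}e^{\tau/\e},\qquad p_0=\tfrac18e^{-\kappa/\e}.
\]
Thus eventually $\omega_n(t)\le2\exp(-te^{-(\tau+3\kappa)/\e})$ for all $t$. Proposition \ref{prop:pass} gives $\mathcal M^\e(t)\le C\exp(-te^{-(\tau+4\kappa)/\e})$ for $t\ge1$ and small $\e$. Since $\tau>E_*$ and $\kappa>0$ were arbitrary, (i) follows.

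\textbf{Step 2: Confinement to a well.} Let $0<\tau_0<\tau<E_*$. By the definition of $E_*$ and Lemma \ref{lem:land}(a), there are $y_1,y_2\in\Sm$ and levels with
\[
\tau+\max_i\F(y_i)<f_1<f_2<f_3<\Phi(y_1,y_2),
\]
such that $[f_1,f_3]$ contains no critical value. The wells $A_1\ni y_1$ and $A_2\ni y_2$ at level $f_3$ are distinct. Let $\C_1,\C_2\subset\Sigma_{f_2}$ be the disjoint compact sets given by Lemma \ref{lem:land}(b).

Fix $i$ and take $\pi=\delta_{y_i}$. Since $J(y_i)-\F(y_i)>\tau-f_1$, Proposition \ref{prop:const} shows that $J-\F\ge\tau-f_1$ on the well of $y_i$ at level $f_1$. This well contains a point of $\K\cap A_i$, and hence all of $\K\cap A_i$ by Lemma \ref{lem:land}(c). By \eqref{cover} with $\C=\C_i$, we get $\lim_{\delta\downarrow0}m_\gamma(\delta)\le f_1-\tau$.

Apply Lemma \ref{lem:flux} at level $f_2$, with $\delta$ small. The function $Y-\Xi(-\kappa)$ is nonnegative. It is at least $\kappa e^{\gamma(f_2-4\kappa)/\e}$ off $\C_i$, and at most $Ce^{(f_1+\kappa)/\e}$ at $y_i$. Dividing \eqref{flux} by $\lambda$ therefore gives
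\[
\gamma(f_2-4\kappa)+\Lim\e\log\nu(X\setminus\C_i)\le\kappa+\max\big(f_1,\ \tau+m_\gamma(\delta)\big).
\]
Letting $\delta\downarrow0$ and $\gamma\uparrow1$ yields $\Lim\e\log\nu(X\setminus\C_i)\le f_1-f_2<0$.

\textbf{Step 3: The lower bound.} Let $\varphi_0$ be a Lipschitz function of finitely many Fourier coefficients, with values in $[0,1]$, equal to $1$ on $\C_1$ and to $0$ on $\C_2$. By Step 2, eventually
\[
\lambda\int_0^\infty e^{-\lambda t}\big(P^n_t\varphi_0(y_1)-P^n_t\varphi_0(y_2)\big)dt\ge\tfrac34 .
\]
Let $n\to\infty$, using Proposition \ref{prop:limit}. As $\osc P_t\varphi_0$ is nonincreasing in $t$ and at most $1$, the limit is at most $\lambda T+\osc P_T\varphi_0$ for any $T$. For $T=e^{\tau_0/\e}$ we have $\lambda T\to0$. Hence, for small $\e$,
\[
\tfrac12\le\osc P_T\varphi_0\le2\|\varphi_0\|_{\mathrm{Lip}(L^2)}\,\mathcal M^\e(T).
\]
Since $\varphi_0$ does not depend on $\e$, this proves (ii).
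\end{proof}

\end{document}
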